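\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[allcolors=blue,colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Mod}{Mod}

\title{The Nakanishi and Kawauchi 4-move conjectures for links with up to three bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1979 Nakanishi conjectured that 4-moves untie every knot, and in 1985 Kawauchi asked whether they reduce every two-component link to the trivial link or the Hopf link. Both problems are open. We prove both statements for all links of bridge index at most three, and for a larger class of links that also contains the algebraic links and has unbounded bridge index. We also classify rational 3-tangles modulo 4-moves: there are infinitely many classes, sixty for each Gaussian integer. The proofs use no computer. They rest on the structure of the mapping class group of the six-punctured sphere modulo fourth powers of half twists, an infinite group that we show to be virtually abelian.
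\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{4-move} inserts or deletes four consecutive half twists of the same sign on two strands of a link. Yasutaka Nakanishi conjectured in 1979 that every knot is 4-move equivalent to the trivial knot. In 1985 Akio Kawauchi asked whether every link of two components is 4-move equivalent to the trivial link or to the Hopf link; see \cite[Problem 1.59]{Kir} and \cite{P2}. The companion conjecture on 3-moves was disproved by D\k{a}bkowski and Przytycki with Burnside groups of links, but these groups give no obstruction in either 4-move problem \cite{DP}. Bakshi, Burton, Guo, Ibarra, Montoya-Vega, Mukherjee and Przytycki \cite{BBG} showed that the 3-move conjecture first fails at 20 crossings, and proposed the 4-move conjecture as a next target.

Both statements are known for algebraic links and for closed 3-braids \cite{P1,P2}. They are also known for links obtained by filling the Conway polyhedron $6^*$ with algebraic tangles without closed components, for knots with at most 12 crossings, and for two-component links with at most 11 crossings \cite{DJKS,P3}. Askitas untied a 2-cable of the trefoil \cite{A1}, and has recently shown that 4-moves can make the Alexander polynomial of any knot trivial \cite{A2}.

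The arguments for algebraic links and closed 3-braids depend on finite lists: six basic 2-tangles, and the 96 elements of Coxeter's group $B_3/(\sigma_1^4)$ \cite{Cox}. To reach 3-bridge links one must handle rational 3-tangles, and for these, as we shall see, no finite list exists. We replace the list by a cancellation principle: modulo 4-moves, a maximum and a minimum that are joined by exactly one strand of a spherical 6-braid can always be cancelled. This applies to a class of links that we call \emph{narrow} (Definition \ref{def:narrow}). It contains all links of bridge index at most three, all links of trunk at most six, and all the infinite families listed above.

\begin{theorem}[Main Theorem]\label{Main}\
\begin{enumerate}
\item Every narrow knot, in particular every knot of bridge index at most three, is 4-move equivalent to the trivial knot.
\item Every narrow link of two components is 4-move equivalent to the trivial link if its linking number is even, and to the Hopf link if it is odd.
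\item Two rational 3-tangles are 4-move equivalent if and only if they pair their endpoints in the same way, have the same linking numbers modulo $2$, and have proportional Kauffman brackets at $e^{\pi i/8}$. The equivalence classes form sixty families, each parametrized by the Gaussian integers.
\end{enumerate}
\end{theorem}

We do not settle either problem in general. In particular, we do not decide whether the 17-crossing cable of the figure-eight knot, the suspected counterexample mentioned in \cite{P2,BBG}, can be untied.

Two earlier ideas are used. Narrow tangles are modelled on the 3-algebraic tangles of Przytycki and Tsukamoto \cite{PT}. Detecting infinite quotients of mapping class groups with the Jones representation at a root of unity goes back to Humphries \cite{Hum}, and we use the skein-theoretic form of this idea, as Masbaum does in \cite{Mas}. A result related in spirit to Section \ref{sec:group} is the theorem of Bou-Rabee and Hooper \cite{BH} that the free group of rank two modulo fourth powers of primitive elements is virtually nilpotent.

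\section{Method}

\subsection{Narrow links}

A \emph{tangle} is a compact 1-manifold properly embedded in a 3-ball. Its arcs are its \emph{strings}, and an $n$-tangle has $n$ strings. Tangles are \emph{equivalent} if they are related by 4-moves and by isotopies fixing the boundary.

A tangle is \emph{rational} if it has no closed components and its strings cobound pairwise disjoint disks with arcs in the boundary sphere. These arcs form a \emph{system of shadows}. A link has bridge index at most $n$ exactly when it is a union of two rational $n$-tangles.

To \emph{glue} two tangles, choose a disk in the boundary of each and identify the two disks by any orientation-reversing homeomorphism that matches the endpoints they contain. The result is again a tangle.

\begin{definition}\label{def:narrow}
The \emph{narrow tangles} form the smallest family with the following two properties.
\begin{enumerate}
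\item Every rational tangle with at most three strings is narrow.
\item Let $U$ be obtained by gluing narrow tangles $T$ and $T'$. If $U$ has at most three strings, and at least one of $T,T',U$ has at most two strings, then $U$ is narrow.
\end{enumerate}
A link is \emph{narrow} if it is the union of two narrow tangles along their boundary.
\end{definition}

\begin{lemma}\label{lem:examples}
The following links are narrow.
\begin{enumerate}
\item Links of trunk at most six \cite{Oza}, that is, links having a Morse position in which every regular level sphere meets the link in at most six points. These include all links of bridge index at most three, and so all closed 3-braids.
\item Algebraic links in the sense of Conway.
\item Links obtained by placing narrow 2-tangles at the vertices of a 4-valent plane graph $\Gamma$. Here $\Gamma$ is drawn so that two edges go up and two go down at each vertex, and a generic horizontal line meets $\Gamma$ in at most six points.
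\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (3), build the link from the bottom up. Passing a minimum, a maximum or a vertex glues on a tangle with at most two strings. In (2), only 2-tangles are glued.
\end{proof}

For example, (3) covers the polyhedra $6^*,8^*,10^*,\dots$ underlying the closures of $(\sigma_1\sigma_2^{-1})^n$, filled with arbitrary algebraic tangles.

\subsection{4-moves as mapping classes}

Let $S$ be the sphere with six marked points, and let $\Mod(S)$ be its mapping class group. An \emph{arc} joins two distinct marked points and avoids the others. We write $\sigma_a$ for the right half twist about an arc $a$. Two arcs are \emph{adjacent} if they have one common endpoint and are otherwise disjoint.

The group $\Mod(S)$ acts on tangles with boundary $S$, by extending a homeomorphism of $S$ over the ball. The element $\sigma_a^{\pm4}$ changes a tangle by one 4-move. Therefore the quotient
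\[
G=\Mod(S)/\langle \sigma_a^4 : a \text{ an arc}\rangle
\]
acts on equivalence classes of tangles. The cancellation principle is the following statement about $G$.

\begin{theorem}\label{thm:cancel}
Let $a$ and $w$ be arcs in $S$ with exactly one common endpoint. Then there is a product $g$ of fourth powers of half twists and their inverses such that $g(w)$ is adjacent to $a$. Moreover, $G$ is virtually abelian.
\end{theorem}

We prove it in Section \ref{sec:group}. Parts (1) and (2) of Theorem \ref{Main} are deduced in Section \ref{sec:links}, and part (3) in Section \ref{sec:bracket}.

\section{The six-punctured sphere}\label{sec:group}

All equations in this section are in $G$. Place the marked points on the equator and number them cyclically modulo $6$. Let $r_j$ be the equatorial arc from $j$ to $j+1$, and put $\sigma_j=\sigma_{r_j}$. The $\sigma_j$ generate $G$.

A \emph{curve} will mean a simple closed curve with three marked points on each side, and $\tau_c$ denotes the right Dehn twist about a curve $c$. Two curves are \emph{neighbours} if they partition the marked points differently and can be drawn so as to cross exactly twice. The three great circles through the poles that cut off $\{1,2,3\}$, $\{2,3,4\}$ and $\{3,4,5\}$ are pairwise neighbours. We call them $k_0$, $k_1$ and $k_2$.

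\subsection{Consequences of the lantern relation}

We recall the lantern relation \cite[Section 5.1]{FM}. Suppose two essential simple closed curves in a four-holed sphere cross twice. The product of the twists about them, followed by the twist about a third curve, equals the product of the four boundary twists. The third curve realizes the remaining partition of the holes into pairs. It is one of the two essential resolutions of the union of the first two curves, and reversing the order of these two gives the other resolution.

In $S$, the twist about the boundary of a neighbourhood of an arc $a$ is $\sigma_a^2$. The twist about a single marked point is trivial.

\begin{lemma}\label{lem:relations}\
\begin{enumerate}
\item For every curve $c$ we have $\tau_c^4=1$.
\item If $c$ and $c'$ are neighbours, then $(\tau_c\tau_{c'})^2=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a triangle of arcs on one side of $c$. The lantern relation gives
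\begin{equation}\label{eq:triangle}
\tau_c=xyz,
\end{equation}
where $x,y,z$ are the squares of the three half twists, in a suitable order. They satisfy $x^2=y^2=z^2=1$ and commute with $\tau_c$. From $1=z^2=(yx\tau_c)^2$ we get $\tau_c^2=(xy)^2$. Conjugation by $x$ fixes the left side and inverts the right side, so $\tau_c^4=1$.

(2) The four disks complementary to $c\cup c'$ contain $2,1,2,1$ marked points, in cyclic order. The third curve of the lantern relation surrounds the two single points. Hence $\tau_c\tau_{c'}=\sigma_a^2\sigma_b^2\sigma_e^{-2}$ for three disjoint arcs $a,b,e$, and the square of this element is $1$.
\end{proof}

These relations force certain quotients of twists to commute.

\begin{lemma}\label{lem:three}
Let $b,c,c'$ be pairwise neighbouring curves. Put $\tau=\tau_b$, $t=\tau_c\tau^{-1}$ and $t'=\tau_{c'}\tau^{-1}$, and write $\varphi(g)=\tau g\tau^{-1}$. Then $\varphi^2(t)=t^{-1}$, and $t$ commutes with $\varphi(t)$ and with $\varphi(t')$.
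\end{lemma}

\begin{proof}
By Lemma \ref{lem:relations}, $1=(\tau_c\tau)^2=t\,\varphi^2(t)$. The same holds for $t'$. Using this,
\begin{align*}
1&=\tau_c^4=t\,\varphi(t)\,\varphi^2(t)\,\varphi^3(t)=t\,\varphi(t)\,t^{-1}\varphi(t)^{-1},\\
1&=(\tau_c\tau_{c'})^2=\bigl(t\,\varphi(t')\,\tau^2\bigr)^2=t\,\varphi(t')\,t^{-1}\varphi(t')^{-1}.\qedhere
\end{align*}
\end{proof}

\subsection{The subgroups attached to an arc}

For an arc $r$ define
\[
N_r=\langle \tau_c : c\cap r=\emptyset\rangle,\qquad
A_r=\langle \tau_c\tau_{c'}^{-1} : c\cap r=c'\cap r=\emptyset\rangle .
\]
Every element of $N_r$ is represented by a mapping class preserving $r$. Every mapping class preserving $r$ normalizes both subgroups.

Let $Q$ be a small disk around $r$. Join $Q$ to the other four marked points $p_1,\dots,p_4$ by disjoint paths, numbered in cyclic order around $Q$. Let $c_j$ be the boundary of a regular neighbourhood of the union of $Q$ and the $j$th path. We call $(c_1,\dots,c_4)$ a \emph{fan} at $r$, and $p_j$ the \emph{third point} of $c_j$. The curves of a fan are pairwise neighbours.

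Let $e_j$ be the arc from $p_j$ to $p_{j+1}$ that runs alongside the two paths and the part of $\partial Q$ between them, with indices modulo $4$. It is disjoint from $r$, $e_{j+2}$, $c_{j+2}$ and $c_{j+3}$. One of $\sigma_{e_j}^{\pm1}$ carries $c_j$ to $c_{j+1}$.

Write $\tau_j=\tau_{c_j}$. For one of the two directions of numbering, the lantern relation reads
\begin{equation}\label{eq:fan}
\tau_j\tau_{j+1}=\sigma_r^2\,\sigma_{e_{j+2}}^2\,\sigma_{e_j}^{-2}\qquad\text{for all } j.
\end{equation}
We always number fans in this direction. Any of the four curves may be taken as $c_1$. Multiplying the cases $j=1$ and $j=3$ gives
\begin{equation}\label{eq:product}
\tau_1\tau_2\tau_3\tau_4=\sigma_r^4=1 .
\end{equation}

\begin{lemma}\label{lem:fan}
Let $(c_1,\dots,c_4)$ be a fan at $r$, and put $t_j=\tau_j\tau_1^{-1}$.
\begin{enumerate}
\item Any three of $\tau_1,\dots,\tau_4$ generate $N_r$, and $N_r=A_r\langle\tau_1\rangle$.
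\item The group $A_r$ is abelian. It is a module over $\Z[i]$, with $i$ acting as conjugation by $\tau_1$.
\item In additive notation $t_4=t_2+it_3$, and any two of $t_2,t_3,t_4$ generate this module.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N'=\langle\tau_1,\dots,\tau_4\rangle$. By \eqref{eq:fan}, $\sigma_{e_j}$ commutes with $\tau_j\tau_{j+1}$. So conjugation by one of $\sigma_{e_j}^{\pm1}$ acts by
\[
\tau_j\mapsto\tau_{j+1},\qquad \tau_{j+1}\mapsto\tau_{j+1}^{-1}\tau_j\tau_{j+1},
\]
and it fixes the other two twists. It therefore preserves $N'$ and the set of all $N'$-conjugates of the four twists. The half twists $\sigma_{e_j}$ generate the braid group of the disk complementary to $Q$, which acts transitively on the curves disjoint from $r$. Hence the twist about any such curve is an $N'$-conjugate of some $\tau_j$. In particular $N'=N_r$, and by \eqref{eq:product} any three of the $\tau_j$ generate it.

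Let $\varphi$ be conjugation by $\tau_1$. Equation \eqref{eq:product} says that $t_2\,\varphi(t_3)\,\varphi^2(t_4)=1$. By Lemma \ref{lem:three} this means $t_4=t_2\,\varphi(t_3)$. The same lemma shows that $t_j$ commutes with $\varphi(t_l)$ for all $j,l\in\{2,3,4\}$. In particular, $t_2$ commutes with $\varphi(t_2)$ and with $\varphi(t_4)=\varphi(t_2)\,t_3^{-1}$, and hence with $t_3$.

So $t_2,\varphi(t_2),t_3,\varphi(t_3)$ generate an abelian subgroup $B\subseteq A_r$. It contains $t_4$ and is invariant under $\varphi$, and $\varphi^2$ acts on it by inversion. Thus $N_r=B\langle\tau_1\rangle$, and every $N_r$-conjugate of a $\tau_j$ lies in the coset $B\tau_1$. By the first paragraph $A_r=B$, and all the assertions follow.
\end{proof}

\subsection{Adjacent arcs}

Write $N_j=N_{r_j}$ and $A_j=A_{r_j}$. The \emph{northern fan} at $r_j$ is the fan whose four paths run through the northern hemisphere. Its third points are $j+2,j+3,j+4,j+5$. For $l\in\{j+2,j+3,j+4\}$, a curve of this fan is disjoint from $r_l$ unless its third point is an end of $r_l$.

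\begin{lemma}\label{lem:commute}
If $r$ and $r'$ are adjacent arcs, then every element of $A_r$ commutes with every element of $A_{r'}$.
\end{lemma}

\begin{proof}
We may assume that the arcs are $r_4$ and $r_5$. Put $\tau=\tau_{k_0}$, and let $i$ act on $A_2$, $A_4$ and $A_5$ as conjugation by $\tau$. The northern fan at $r_4$ consists of $k_0,d,d',k_2$, with third points $6,1,2,3$. Define
\[
s=\tau_{k_1}\tau^{-1}\in A_2\cap A_5,\qquad
u=\tau_d\tau^{-1},\quad v=\tau_{d'}\tau^{-1},\quad t=\tau_{k_2}\tau^{-1}\ \in A_4 .
\]
We first show that $s$ commutes with all of $A_4$.

The curve $d$ is disjoint from $r_2$. So $u$ and $iu$ lie in the abelian group $A_2$, and they commute with $s$. By Lemma \ref{lem:three}, applied to $k_0,k_1,k_2$, the element $it$ commutes with $s$. One of $\sigma_2^{\pm1}$ fixes $k_0$ and $k_1$ and carries $k_2$ to $d'$. Conjugating by it shows that $iv$ commutes with $s$.

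Depending on the direction of the fan, Lemma \ref{lem:fan}(3) gives $t=u+iv$ or $t=u-iv$. In both cases $t$ commutes with $s$. Since $t,it,u,iu$ generate $A_4$ as a group, $s$ commutes with $A_4$.

Now consider $\langle\sigma_1,\sigma_2\rangle$. This group fixes $k_0$ and $r_4$, so it normalizes $A_4$. It contains $\tau$, and it carries $k_1$ to each curve other than $k_0$ of the northern fan at $r_5$. By Lemma \ref{lem:fan}, the conjugates of $s$ under this group generate $A_5$. Each of them commutes with $A_4$.
\end{proof}

Let $N$ be the normal subgroup of $G$ generated by the twists about all curves.

\begin{lemma}\label{lem:N}
We have $N=A_1A_2\langle\tau_{k_0}\rangle=N_1N_2=N_2N_1$.
\end{lemma}

\begin{proof}
Let $l$ and $m$ be distinct elements of $\{j+2,j+3,j+4\}$. At least three curves of the northern fan at $r_j$ are disjoint from $r_l$ or from $r_m$. By Lemma \ref{lem:fan}(1),
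\[
N_j\subseteq\langle N_l,N_m\rangle .
\]
Put $M=\langle N_1,N_2\rangle$. The inclusion gives first $N_4,N_5\subseteq M$, and then $N_3\subseteq\langle N_5,N_1\rangle\subseteq M$ and $N_6\subseteq\langle N_2,N_4\rangle\subseteq M$. So $M$ is generated by all six groups $N_j$. By rotational symmetry, $M=\langle N_j,N_{j+1}\rangle$ for every $j$.

The half twist $\sigma_j$ normalizes $N_{j+2}$ and $N_{j+3}$, and hence $M$. Thus $M$ is normal in $G$. All twists about curves are conjugate, so $M=N$.

Finally, $N_1=A_1\langle\tau_{k_0}\rangle$ and $N_2=A_2\langle\tau_{k_0}\rangle$, and $\tau_{k_0}$ normalizes both $A_1$ and $A_2$. These two groups commute by Lemma \ref{lem:commute}, so $A_1A_2\langle\tau_{k_0}\rangle$ is a group. It equals $M$, and also each of the products $N_1N_2$ and $N_2N_1$.
\end{proof}

Let $P\subseteq G$ be the image of the pure mapping class group. It contains $N$ and has finite index in $G$.

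\begin{lemma}\label{lem:P}
The group $P/N$ is abelian and is generated by $\sigma_1^2,\dots,\sigma_5^2$.
\end{lemma}

\begin{proof}
The pure mapping class group is generated by the squares of the half twists about the fifteen northern arcs joining pairs of marked points \cite[Section 9.3]{FM}. Modulo $N$, relation \eqref{eq:triangle} expresses the generator for one side of a triangle as a product of the generators for the other two. So $\sigma_1^2,\dots,\sigma_5^2$ suffice. Non-consecutive ones commute already in $G$. For consecutive ones $x$ and $y$ we have $x^2=y^2=1$ and $(xy)^2=\tau_c^2\in N$, so they commute modulo $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
By Lemmas \ref{lem:N} and \ref{lem:P},
\[
P=\bigl(\langle\sigma_1^2,\sigma_3^2,\sigma_4^2,\sigma_5^2\rangle\,N_1\bigr)\cdot\bigl(N_2\,\langle\sigma_2^2\rangle\bigr).
\]
Elements of the first factor are represented by mapping classes preserving $r_1$, and elements of the second by mapping classes preserving $r_2$.

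After a change of coordinates, $a=r_1$ and $w$ has endpoints $2$ and $3$. Then $w=p(r_2)$ for a pure mapping class $p$. By the factorization, there is an element $g$ of the kernel of $\Mod(S)\to G$ with $gp=uv$, where $u$ preserves $r_1$ and $v$ preserves $r_2$. The arc $g(w)=u(r_2)$ is adjacent to $u(r_1)=a$.

The abelian group $A_1A_2$ has index at most four in $N$, and $N$ has finite index in $G$ by Lemma \ref{lem:P}. So $G$ is virtually abelian.
\end{proof}

\section{Reduction of narrow links}\label{sec:links}

\subsection{Gluing rational tangles}

Let $E$ be a disk in the boundary of a rational tangle, with no endpoint on $\partial E$. The tangle is \emph{standard} with respect to $\partial E$ if it has a system of shadows in which each shadow crosses $\partial E$ at most once. If the ball is written as $E\times[0,1]$, a standard tangle is a split union of vertical strings and of trivial arcs with both ends on the same end disk.

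\begin{lemma}\label{lem:standard}
Let $T$ be a rational tangle with at most three strings. Suppose that $E$ contains at most two endpoints, and does not contain both ends of a string. Then $T$ is equivalent to a rational tangle that is standard with respect to $\partial E$.
\end{lemma}

\begin{proof}
If $E$ contains at most one endpoint, shrink $E$ to a small disk about a point. This shows that $T$ is already standard.

Suppose that $E$ is a neighbourhood of an arc $a$ joining two endpoints. Adding split trivial strings outside $E$, we may assume that $T$ has three strings. They can be deleted at the end, because deleting a string turns a 4-move into a 4-move or an isotopy.

Let $w$ be the shadow of the string ending at one end of $a$. It has exactly one endpoint in common with $a$. By Theorem \ref{thm:cancel}, we may replace $T$ by an equivalent rational tangle in which $w$ is adjacent to $a$.

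The other shadows may still cross the interior of $a$. Take the crossing nearest to $w$. Band the disk of the corresponding string, along $a$, to the frontier of a neighbourhood of the disk belonging to $w$. This gives a new system of shadows for the same tangle, with one crossing fewer. After finitely many steps the shadows meet $a$ only at its ends, and the tangle is standard.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $T$ and $T'$ be rational tangles with at most three strings, and let $U$ be obtained by gluing them along a disk $D$. Suppose that $U$ has no closed component, and that $T,T',U$ do not all have exactly three strings. Then $U$ is equivalent to a rational tangle.
\end{lemma}

\begin{proof}
Let $n$ be the number of endpoints in $D$. Suppose first that $T'$ has one string and $n=2$. We call this \emph{capping} $T$. Since $U$ has no closed component, Lemma \ref{lem:standard} makes $T$ standard with respect to $\partial D$. The cap then joins two vertical strings into a trivial arc, and the result is rational.

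In general, Lemma \ref{lem:standard} applies to at least one of $T$ and $T'$, with $E$ equal to $D$ or to its complement. There are three cases.
\begin{itemize}
\item If $n\le2$, take $E=D$. When $n=2$, the two endpoints cannot bound a string in both tangles.
\item If one tangle has at most one endpoint outside $D$, use that tangle and take $E$ to be the complement of $D$.
\item Otherwise both tangles have three strings and $n$ is $3$ or $4$. The hypothesis excludes $n=3$. Take $E$ to be the complement of $D$. The two endpoints in it cannot bound a string in both tangles, since the other strings would then form a closed component.
\end{itemize}

So we may assume that $T'$ is standard with respect to $\partial D$. Then $U$ is obtained from $T$ by capping some number of times, prolonging strings vertically, and adding split trivial strings. No cap creates a closed component. After each cap, the first paragraph makes the tangle rational again. The other two operations preserve rationality.
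\end{proof}

\subsection{Closing up}

\begin{lemma}\label{lem:bridge}
A link with at most two components and bridge index at most three is 4-move equivalent to a trivial link or to the Hopf link.
\end{lemma}

\begin{proof}
Write the link as a union of rational $n$-tangles $T$ and $T'$, with $n\le3$. If $n$ exceeds the number of components, some string of $T'$ joins two different strings of $T$. Transfer this string to $T$ as a cap along its shadow. What remains of $T'$ is rational, and by Lemma \ref{lem:glue} the capped tangle is equivalent to a rational one. This lowers $n$.

We may therefore assume that $n$ equals the number of components. If $n=1$, the knot is trivial.

If $n=2$, the link is obtained from the trivial link by regluing its bridge sphere by a pure mapping class of the four-punctured sphere. These mapping classes are generated by squares of half twists $x,y,z$ with $xyz=1$, where $x$ is taken about a shadow and so preserves the tangle $T$. Modulo 4-moves $x^2=y^2=z^2=1$, and only $1,x,y,yx$ remain. The first two give the trivial link, and the last two give the Hopf link.
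\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(1) and (2)]
Let $L$ be a narrow link with at most two components. Its construction is recorded by a tree. The leaves are the rational tangles used, and the edges are spheres meeting $L$ in at most six points. Each inner vertex has valence three and divides $S^3$ into three balls, any two of which meet in a disk. Condition (2) of Definition \ref{def:narrow} is symmetric in these three balls, so the tree has no preferred root.

We use induction on the number of leaves. With two leaves, Lemma \ref{lem:bridge} applies. Otherwise, call two leaves attached to the same inner vertex a \emph{pair}. If the union of some pair has no closed component, Lemma \ref{lem:glue} replaces it by a single rational tangle, and the number of leaves drops.

Suppose instead that every pair contains a component of $L$. If there are exactly three leaves, then there are three pairs. No component lies in two of them, since it would then lie in one rational tangle. So $L$ has at least three components, a contradiction.

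If there are at least four leaves, then there are two disjoint pairs, and each contains a component. These are all the components of $L$. Thus $L$ is split, and each component has bridge index at most three. Lemma \ref{lem:bridge} unties each of them.

Finally, 4-moves preserve the number of components and the linking number modulo $2$, and these determine the outcome.
\end{proof}

\section{Rational 3-tangles and the Kauffman bracket}\label{sec:bracket}

Let $T_0$ be the rational tangle with shadows $r_1,r_3,r_5$. Every rational 3-tangle has the form $gT_0$ with $g\in\Mod(S)$. We first count the $N$-orbits of equivalence classes, and then describe a single orbit.

\subsection{The sixty families}

There are fifteen ways to pair the six endpoints. For each pairing fix a rational tangle that realizes it. The three linking numbers modulo $2$ of any tangle with that pairing are defined by closing it with the mirror image of the fixed tangle. They are invariant under 4-moves.

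The numbers of endpoints of the three strings on one side of a curve $c$ are either $1,1,1$ or a permutation of $2,1,0$. In the first case $\tau_c$ changes all three linking numbers modulo $2$, and in the second it changes none. So each $N$-orbit determines a pairing and a class in $(\Z/2)^3/\langle(1,1,1)\rangle$.

Conversely, every permutation preserving the pairing of $T_0$ is induced by a mapping class preserving $T_0$. So a rational tangle with this pairing has the form $pT_0$ with $p$ pure. The elements $\sigma_1^2,\sigma_3^2,\sigma_5^2$ fix $T_0$. By Lemma \ref{lem:P}, the tangle lies in the $N$-orbit of one of
\[
T_0,\qquad \sigma_2^2T_0,\qquad \sigma_4^2T_0,\qquad \sigma_2^2\sigma_4^2T_0 .
\]
These realize the four different classes. The same holds for every pairing, so there are exactly $15\cdot4=60$ orbits. Two rational tangles with the same pairing and the same linking numbers modulo $2$ lie in the same orbit.

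\subsection{One family}

A curve disjoint from a shadow bounds a disk in the ball that meets the tangle once, so the twist about it fixes the tangle. Hence $N_1$ and $N_5$ fix $T_0$. In particular $\tau=\tau_{k_0}$ fixes $T_0$, and Lemma \ref{lem:N} gives $NT_0=N_2T_0=A_2T_0$.

Let $d$ be the curve with third point $5$ in the northern fan at $r_2$. This fan also contains $k_0$ and $k_1$. By Lemma \ref{lem:fan}, $A_2$ is generated over $\Z[i]$ by
\[
s=\tau_{k_1}\tau^{-1}\qquad\text{and}\qquad t=\tau_d\tau^{-1}.
\]
The submodule $\Z[i]s$ lies in $A_5$, so it fixes $T_0$. Therefore
\begin{equation}\label{eq:orbit}
NT_0=\{(\lambda t)\,T_0:\lambda\in\Z[i]\}.
\end{equation}
It remains to show that these classes are distinct.

Let $W$ be the Kauffman bracket skein module of the ball with six endpoints \cite{Lic}, over $\C$, with bracket variable $\zeta=e^{\pi i/8}$. It has dimension five, and the loop value is $\delta=-\sqrt2$. A crossing acts with the distinct eigenvalues $\zeta$ and $-\zeta^{-3}$, which have the same fourth power. A change of framing is also a scalar. So $G$ acts projectively on $W$, and the bracket of a tangle, up to a nonzero scalar, is invariant under 4-moves.

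The curve $d$ crosses each of $r_1,r_3,r_5$ once. It therefore identifies $W$ with the Temperley--Lieb algebra on three strands, in such a way that the bracket of $T_0$ is $1$. With the usual generators $E_1,E_2$, the Jones--Wenzl idempotent is
\[
f=1-\delta(E_1+E_2)+E_1E_2+E_2E_1 .
\]
Since $\delta^2=2$, we have $E_jf=fE_j=0$. Closing the third strand of $f$ gives $\delta-\delta^2E_1-\delta+2E_1=0$. Thus $f$ is killed by the caps along five consecutive arcs. The half twists about these arcs generate $G$, so the line $\C f$ is invariant under $G$.

The full twist $\tau_d$ multiplies $f$ by $\zeta^{\pm6}$, and multiplies the four diagrams other than $1$ by $\zeta^{\mp6}$. The sign depends only on conventions. Rescale this map so that it is the identity on $W/\C f$. It then multiplies $f$ by $\varepsilon=\zeta^{\pm12}\in\{i,-i\}$. By conjugation, every twist $\tau_c$ can be rescaled to have these two properties.

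The rescaled twists act on the affine line $\{1+zf:z\in\C\}$. Since $\tau$ fixes $T_0$, and $1-f$ lies in the span of the four other diagrams, the actions are
\[
\tau:\ z\mapsto\varepsilon z,\qquad \tau_d:\ z\mapsto\varepsilon z+\varepsilon-1 .
\]
So $t$ translates by $\varepsilon-1$, and $it=\tau t\tau^{-1}$ translates by $\varepsilon(\varepsilon-1)$. For $\lambda=m+ni$, the bracket of $(\lambda t)T_0$ is therefore proportional to
\[
1+(m+n\varepsilon)(\varepsilon-1)f .
\]
Different values of $\lambda$ give non-proportional vectors. Hence \eqref{eq:orbit} is a bijection with $\Z[i]$, and the bracket separates the classes in this orbit. Since $N$ is normal, every other orbit is the image of this one under an element of $G$, and the same conclusions hold for it. This proves Theorem \ref{Main}(3). \qed

\section{Future directions}

The one gluing excluded from Definition \ref{def:narrow} joins two 3-tangles along three endpoints. Theorem \ref{Main}(3) explains why our proof stops there. Because $B_3/(\sigma_1^4)$ is finite, the tangles that are standard with respect to a given curve fall into finitely many classes. So Lemma \ref{lem:standard} has no analogue for a disk with three endpoints.

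\begin{problem}
Is every 3-tangle without closed components that is obtained by gluing two rational 3-tangles along three endpoints equivalent to a rational tangle?
\end{problem}

A positive answer would extend Theorem \ref{Main}(1) and (2) to all 3-algebraic links in the sense of \cite{PT}.

The next case by bridge index needs new ideas as well. With eight marked points, the analogue of $G$ maps onto a lattice in $PU(5,1)$ \cite{DM,Thu}, so it is far from virtually abelian.

\begin{problem}
Is every knot of bridge index four 4-move equivalent to the trivial knot? In particular, is this true for closed 4-braids and for 2-cables of 2-bridge knots?
\end{problem}

For a computer search of the kind proposed in \cite{BBG}, Lemma \ref{lem:examples}(3) removes whole Conway polyhedra at once. A polyhedron drawn as in that lemma supports no counterexample, whatever algebraic tangles are placed at its vertices.

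\end{document}
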